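\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{On the series $\sum f(nx)/n^s$ and their Wilton functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
\begin{quote}
{\footnotesize Balazard and Martin proved that Chowla's series $\sum B_1(nx)/n$ differs from a multiple of Wilton's function by a bounded function, continuous at the irrationals, with jumps at the rationals. We extend this theorem to the series $\sum f(nx)/n^s$ in the whole half-plane $\Re s>0$, under the best possible condition on the modulus of variation of $f$. For $f$ of bounded variation we obtain the optimal bound for the modulus of variation of the remainder. We also treat $\sum f(P(n)x)/n^s$ for polynomials $P$, with the optimal range of $s$ when $P(n)=n^2$.}
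\end{quote}

\begin{center}{\sc Keywords}\end{center}
\begin{quote}
{\footnotesize Continued fractions, Wilton function, Diophantine series, Modulus of variation\\ MSC classification: 40A05 (11A55, 11L15, 26A45)}
\end{quote}

\section{Introduction}

Put $B_1(x)=\{x\}-1/2$ for $x\notin\Z$, and $B_1(x)=0$ for $x\in\Z$. For $0\le x<1$, let $p_k/q_k$ ($k\ge0$) be the convergents of $x$, and set
\[
\theta_k=x-p_k/q_k,\qquad \beta_{-1}=1,\quad \beta_k=|q_kx-p_k|,\qquad \alpha_k=\beta_k/\beta_{k-1}.
\]
The $\alpha_k$ are the iterates of $x$ under the Gauss transformation. If $x$ is rational we use its shorter expansion, whose last index is the \emph{depth} of $x$. Functions of $x\in[0,1)$ are extended to $\R$ by periodicity. A function is \emph{regulated} if it has finite one-sided limits everywhere.

Our starting point is the pair of series of Chowla and of Wilton \cite{Wi},
\[
\varphi_1(x)=\sum_{n\ge1}\frac{B_1(nx)}n,\qquad
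\W(x)=\sum_{k\ge0}(-1)^k\beta_{k-1}\log(1/\alpha_k),
\]
where $k$ stays below the depth if $x$ is rational. They converge at the same points (la Bret\`eche and Tenenbaum \cite{BT}, Oskolkov \cite{Os}). The theorem of Balazard and Martin \cite{BM} states that
\[
G=\varphi_1+\tfrac12\W
\]
extends to a bounded function, continuous at each irrational and with a jump at each rational. It raises two questions. Which properties of $B_1$ and of the weight $1/n$ are responsible for this? And how regular is the remainder?

Both can be answered in terms of Chanturia's \emph{modulus of variation} \cite{Ch}. For a bounded function $g$ and a real number $M\ge1$, put
\[
\nu_g(M)=\sup\sum_{1\le i\le M}|g(x'_i)-g(x_i)|,\qquad \omega_g(M)=\frac{\nu_g(M)}M,
\]
the supremum being over $0\le x_1\le x_1'\le x_2\le x_2'\le\dots\le1$. Thus $\sup_M\nu_g(M)$ is the total variation $V(g)$ on $[0,1]$. By \cite{Ch}, $g$ is regulated on $[0,1]$ exactly when $\nu_g(M)=o(M)$.

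Call $f:\R\to\mathbb C$ \emph{admissible} if it has period $1$ and mean $0$, is regulated, and is everywhere the half-sum of its one-sided limits. For such $f$, for $s\in\mathbb C$ and $v\ge1$, define
\begin{align}
f_{p/q}(u)&=\frac1q\sum_{j=1}^qf(jp/q+u),\label{d1}\\
\W_{f,s}(x,v)&=\sum_{q_k\le v}\int_{q_k}^vf_{p_k/q_k}(\theta_kt)\,\frac{dt}{t^s},\label{d2}\\
G_{f,s}(x,v)&=\sum_{n\le v}\frac{f(nx)}{n^s}-\W_{f,s}(x,v).\label{d3}
\end{align}
Like Wilton's series, \eqref{d2} has one term for each convergent. For $f=B_1$ and $s=1$ it gives back $-\frac12\W$, up to an explicit normally convergent series (\S\ref{s51}).

\begin{theo}\label{T1}
Let $\sigma=\Re s>0$.

{\rm(i)} Let $f$ be admissible, with
\begin{equation}\label{H}
\sum_{n\ge1}\frac{\nu_f(n)}{n^{1+\sigma}}<\infty.
\end{equation}
Then $G_{f,s}(x,v)$ converges uniformly on $\R$ as $v\to\infty$. Its limit $G_{f,s}$ is bounded and regulated, and is continuous at every irrational $x$ such that $f$ is continuous at $x,2x,3x,\dots$ With an absolute implied constant,
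\begin{equation}\label{mod}
\omega_{G_{f,s}}(M)\ll\frac{|s|}\sigma\sum_{n\ge1}\frac{\omega_f(n+M/n)}{n^\sigma}\qquad(M\ge1).
\end{equation}

{\rm(ii)} Condition \eqref{H} is best possible, at every irrational $x$. Let $(\nu(n))_{n\ge0}$ be nondecreasing and concave, with $\nu(0)=0$ and $\sum\nu(n)n^{-1-\sigma}=\infty$. Then there is a continuous admissible $f$, with $\nu_f(n)\le\nu(n)$ for all $n\ge1$, such that $\W_{f,s}(x,v)$ converges and $\sum f(nx)n^{-s}$ diverges.

{\rm(iii)} If $f$ is admissible and of bounded variation, then
\[
\nu_{G_{f,s}}(M)\ll_s V(f)\sum_{n\le\sqrt M}n^{1-\sigma}.
\]
This order is attained, for every $s$, by $f=B_1(\cdot+y)$ with $y$ irrational.
\end{theo}

In particular, under \eqref{H}, the series $\sum f(nx)n^{-s}$ converges if and only if $\W_{f,s}(x,v)$ does. The hypothesis is invariant under translation, so this is also a criterion for $\sum f(nx+y)n^{-s}$ at every pair $(x,y)$. It covers bounded variation for all $\sigma>0$, and finite $p$-variation for $\sigma>1-1/p$.

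For the original function $G$, the theorem of \cite{BM} gives $\nu_G(M)=o(M)$ and continuity at the irrationals. Here are the optimal forms of both assertions.

\begin{theo}\label{T2}
We have $\nu_G(M)\asymp\sqrt M$, and $G$ has finite $p$-variation if and only if $p>2$. If $q$ is the least denominator of a rational in a closed interval $I\subset(0,1)$, the oscillation of $G$ on $I$ is $O((\log q)/q)$, and this order is best possible. The H\"older exponent of $G$ at an irrational $x$ is $1/\mu(x)$, where $\mu(x)$ is the irrationality exponent.
\end{theo}

The phenomenon persists along polynomial sequences. For $P\in\Z[t]$, define $f^P_{p/q}$, $\W^P_{f,s}$ and $G^P_{f,s}$ by replacing $jp/q$, $\theta_kt$ and $nx$ in \eqref{d1}--\eqref{d3} with $P(j)p/q$, $\theta_kP(t)$ and $P(n)x$.

\begin{theo}\label{T3}
Let $P\in\Z[t]$ have degree $d\ge2$, and put $\eta=2^{-d-2}$. Let $f$ be admissible and $\sigma=\Re s>0$, with $\sum_nn^{-\sigma}\omega_f(n^\eta)<\infty$; for $s=1$ this is equivalent to \eqref{H}. Then $G^P_{f,s}(x,v)$ converges uniformly to a bounded regulated function, continuous at every irrational $x$ such that $f$ is continuous at all the points $P(n)x$.

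For $P(t)=t^2$ one may take any $\eta\in(0,1/2)$, and uniform convergence holds for all admissible $f$ of bounded variation if and only if $\sigma>1/2$.
\end{theo}

We do not determine the optimal range of $s$ for other polynomials, and we claim optimality of \eqref{mod} only for bounded variation.

After some facts on continued fractions (\S\ref{s2}), we review earlier work in \S\ref{s3}. Theorem \ref{T1} is proved in \S\ref{s4}. In \S\ref{s5} we recover the theorem of \cite{BM} and prove Theorem \ref{T2}. Finally, \S\ref{s6} contains the proof of Theorem \ref{T3}, and determines the irrational $x$ for which $\sum B_1(nx+y)/n$ converges for all, or for almost all, $y$.

\section{Continued fractions}\label{s2}

\subsection{Notation}

Let $a_k$ be the partial quotients of $x\in[0,1)$. Put $(p_{-1},q_{-1})=(1,0)$ and $\delta_k=q_kx-p_k=(-1)^k\beta_k$. Both $(q_k)$ and $(\delta_k)$ satisfy $w_{k+1}=a_{k+1}w_k+w_{k-1}$. As long as the indices do not exceed the depth,
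\begin{equation}\label{cf}
q_k\beta_{k-1}+q_{k-1}\beta_k=1,\qquad \frac1{2q_{k+1}}\le\beta_k\le\frac1{q_{k+1}},\qquad q_{k+2}\ge2q_k.
\end{equation}
Given $v\ge1$, we always denote by $K$ the last index with $q_K\le v$. Either $\beta_K=0$ or $q_{K+1}>v$, so that
\begin{equation}\label{last}
v\beta_K<1.
\end{equation}

\subsection{Cells}\label{cells}

For a reduced fraction $p/q\in[0,1]$, let $J(p/q)$ be the set of $x\in[0,1)$ having $p/q$ as a convergent. Apart from $p/q$ itself, it consists of one or two open intervals, called \emph{cells}. On a cell, the index $k$ with $p_k/q_k=p/q$ is constant, so are $p_{k-1}$ and $q_{k-1}$, and $\alpha_k$ is monotonic. The endpoints of the cell are $p/q$ and $(p+p_{k-1})/(q+q_{k-1})$. Their denominators are at most $2q$, and their distance is at most $q^{-2}$. See \cite[\S2]{BM}.

\section{Historical overview}\label{s3}

The sums $\sum_{n\le v}B_1(nx)$ and the associated Dirichlet series were studied in the early 1920s by Hardy and Littlewood, Hecke and Ostrowski. Iterating the reciprocity law of Gauss, Eisenstein and Sylvester expresses these sums through the continued fraction of $x$. The same law underlies \cite{BM}, and explicit formulas with a shift were given by Pinner \cite{Pi}. Proposition \ref{exact} below belongs to this family. We write it in a form whose terms can be controlled as functions of $x$ and of the shift.

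For general $f$ of bounded variation, the Denjoy--Koksma inequality gives sufficient conditions for convergence; see Knill and Lesieutre \cite{KL}. Periodized functions like \eqref{d1} are used by Conze, Isola and Le Borgne \cite{CIL} to approximate ergodic sums when a partial quotient is large. Examples in which $\sum f(nx+y)/n$ diverges for all $y$ are due to Constantine and Furno \cite{CF}, and to Fan and Schmeling \cite{FS}. Chamizo and Martin \cite{CM} characterized the convergence of $\sum f(nx)n^{-s}$ in a different situation, where $f$ has a power singularity at the integers.

Qualitative analogues of the theorem of \cite{BM} were obtained by Bettin and Drappeau \cite{BD} for quantum modular forms, and by Burrin, Lee and Marmi \cite{BLM}, who compare $\W$ with the semi-Brjuno function. The exponents in Theorem \ref{T2} have precedents for the Brjuno function: $1/2$ in the work of Marmi, Moussa and Yoccoz \cite{MMY}, and $1/\mu(x)$, in a local $L^p$ sense, in that of Jaffard and Martin \cite{JM}.

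For polynomial phases, the use of the circle method goes back to Arkhipov and Oskolkov \cite{AO}. When $f$ is an exponential and $P(n)=n^2$, the sums are described by Fiedler, Jurkat and K\"orner \cite{FJK}, and the series are studied by Rivoal and Seuret \cite{RS}.

\section{A convergence criterion for $\sum f(nx)/n^s$}\label{s4}

\subsection{The modulus of variation}

The seminorm $g\mapsto\nu_g(M)$ is lower semicontinuous under pointwise convergence, and is at most $\min(V(g),2M\|g\|_\infty)$. Since $\nu_g$ is nondecreasing, and subadditive on the integers,
\begin{equation}\label{doub}
\omega_g(t)\asymp\omega_g(t')\quad(t\asymp t'),\qquad \nu_g(t)\asymp\sum_{t/2<n\le t}\omega_g(n).
\end{equation}
The following decomposition is familiar in interpolation theory (cf.\ \cite{BP}).

\begin{prop}\label{split}
Let $f$ be admissible and Lipschitz, and let $L\ge1$. Then $f=g+h$, where $g$ and $h$ are admissible and Lipschitz, $V(g)\ll\nu_f(L)$ and $\|h\|_\infty\ll\omega_f(L)$.
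\end{prop}
\dem We may assume that $L$ is an integer and $f\ne0$. Put $\eps=2\omega_f(L)$ and $t_0=0$. Let $t_{i+1}$ be the first $t\in(t_i,1]$, if any, with $|f(t)-f(t_i)|=\eps$. By the definition of $\nu_f(L)$, this stops at some $t_r$ with $r<L$. The piecewise affine interpolant of $f$ at $t_0,\dots,t_r,1$ has variation at most $L\eps$, and is within $2\eps$ of $f$. Subtracting its mean gives $g$. \fin

\subsection{Statement of the main estimate}\label{s42}

Put $D_f(x,v)=G_{f,0}(x,v)$. Part (i) of Theorem \ref{T1} will follow by partial summation from the next result, in which the implied constants are absolute.

\begin{prop}\label{core}
For every admissible $f$, all $x$, and all $v,M\ge1$,
\begin{gather}
D_f(x,v)\ll\nu_f(v)+\sum_{q_k\le v}\nu_f(q_k)\ll\sum_{n\le v}\omega_f(n),\label{A}\\
\omega_{D_f(\cdot,v)}(M)\ll\sum_{n\le v}\omega_f(n+M/n).\label{B}
\end{gather}
\end{prop}

It suffices to treat Lipschitz functions. Indeed, the averages $\frac1{2\eps}\int_{-\eps}^\eps f(\cdot+u)\,du$ are admissible and Lipschitz, and have modulus of variation at most $2\nu_f$. They converge to $f$ boundedly and everywhere, so the corresponding functions $D$ converge everywhere to $D_f$.

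Write $D(x,y,v)$ for $D_f(x,v)$ when $f=B_1(\cdot+y)$. An admissible Lipschitz function satisfies $f(t)=-\int_0^1B_1(t-u)f'(u)\,du$, whence
\begin{equation}\label{rep}
D_f(x,v)=-\int_0^1D(x,-u,v)f'(u)\,du.
\end{equation}
By the multiplication formula for $B_1$,
\begin{equation}\label{Dy}
D(x,y,v)=\sum_{n\le v}B_1(nx+y)-\sum_{k=0}^K\frac1{q_k}\int_{q_k}^vB_1(q_ky+\delta_kt)\,dt.
\end{equation}

\subsection{An exact formula}

Put $u_k(t)=q_ky+\delta_kt$ for $k\ge-1$, so that $u_{-1}(t)=-t$ and $u_0(t)=y+xt$. Put $b_k(t)=B_1(u_k(t))$ for $k\ge0$, and $b_{-1}(t)=\frac12-\{t\}$. The latter equals $B_1(u_{-1}(t))$ off the integers. Finally, let $B(u)=\int_0^uB_1$, which is periodic and Lipschitz.

\begin{prop}\label{exact}
If $y\notin\Q+\Q x+\Q v+\Q xv$, then $D(x,y,v)=\sum_{k=0}^KE_k+R$, where
\[
E_k=(-1)^k\Big[b_{k-1}b_k-\frac{q_{k-1}}{q_k}B(u_k)+\alpha_kB(u_{k-1})\Big]_{t=0}^{t=v}+\frac1{q_k}\int_0^{q_k}b_k(t)\,dt.
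\]
Here $R=b_{K-1}(t_0)$ if $u_K(t_0)\in\Z$ for some $t_0\in(0,v)$, and $R=0$ otherwise.
\end{prop}
\dem We have $u_{k+1}=a_{k+1}u_k+u_{k-1}$. If two consecutive $u_k(t)$ were integers, so would be $u_{-1}(t)$ and $u_0(t)$, which the hypothesis on $y$ excludes. It also gives $u_k(0),u_k(v)\notin\Z$ for $k\ge0$. By \eqref{last} there is at most one $t_0$.

Consider
\[
\Phi(t)=\sum_{k=0}^K(-1)^kb_{k-1}(t)b_k(t).
\]
When $u_k$ crosses an integer, $b_k$ jumps by $(-1)^{k+1}$ and its neighbours are continuous. The resulting contribution to the jump of $\Phi$ is:
\begin{itemize}
\item $B_1(nx+y)$, if $k=-1$ and $t=n$;
\item $b_{k+1}(t)-b_{k-1}(t)$, if $0\le k<K$; this is zero, since $u_{k+1}(t)\equiv u_{k-1}(t)\pmod 1$;
\item $-R$, if $k=K$.
\end{itemize}
Between jumps, $\Phi'=\sum_{k=0}^K(\beta_kb_{k-1}-\beta_{k-1}b_k)$. Integrating $d\Phi$ over $(0,v]$ gives
\[
\sum_{n\le v}B_1(nx+y)=[\Phi]_0^v+R+\sum_{k=0}^K\int_0^v(\beta_{k-1}b_k-\beta_kb_{k-1})\,dt.
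\]
Insert this in \eqref{Dy}, and use $\beta_{k-1}=(1-q_{k-1}\beta_k)/q_k$, $\beta_k=\alpha_k\beta_{k-1}$ and $\beta_j\int_0^vb_j=(-1)^j[B(u_j)]_0^v$. \fin

\subsection{The size of $D_f$}

We prove \eqref{A}. Fix $x$ and $v$, and regard $E_k$ and $R$ as periodic functions of $y$. They are $O(1)$, and $V(E_k)\ll q_k$ by inspection.

We also have $V(R)\ll v$. If $\beta_K=0$, we may take $R=0$. Otherwise $R$ is supported on $q_K$ arcs of length $v\beta_K/q_K$. On each of them $u_{K-1}(t_0)$ is affine in $y$, with slope $q_{K-1}-q_K\delta_{K-1}/\delta_K=1/\beta_K$. Each arc therefore contributes $O(v/q_K)$.

Now let $E$ be periodic, with $E\ll1$ and $V(E)\ll L$. Proposition \ref{split} and an integration by parts give
\[
\Big|\int_0^1E(-u)f'(u)\,du\Big|\le\|E\|_\infty V(g)+V(E)\|h\|_\infty\ll\nu_f(L).
\]
Together with \eqref{rep} and Proposition \ref{exact}, this proves the first inequality of \eqref{A}. The second follows from \eqref{doub} and $q_{k+2}\ge2q_k$.

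\subsection{The oscillation of $D_f$}

\begin{prop}\label{bv}
If $g$ is admissible and Lipschitz, then
\begin{align}
V(D_g(\cdot,v))&\ll v^2V(g),\label{bv1}\\
\omega_{D_g(\cdot,v)}(M)&\ll\big(1+\log(v^2/M)\big)V(g)\qquad(1\le M\le v^2).\label{bv2}
\end{align}
\end{prop}
\dem By \eqref{rep}, it suffices to bound the corresponding sums of increments of $D(\cdot,y,v)$, for a fixed finite set of points $x$ and almost every $y$.

The first sum in \eqref{Dy} has variation $O(v^2)$ in $x$. The second is the sum, over the fractions $p/q$ with $q\le v$, of the functions $\mathbf 1_{J(p/q)}(x)H(qx-p)$, where
\[
H(\delta)=\frac1q\int_q^vB_1(qy+\delta t)\,dt\qquad(|\delta|\le1/q).
\]
Both $\|H\|_\infty$ and the variation of $H$ on $[-1/v,1/v]$ are $O(v/q)$. For $|\delta|\ge1/v$, the formula $H(\delta)=[B(qy+\delta t)]_q^v/(q\delta)$ gives $H'(\delta)\ll v/(q|\delta|)$. So each fraction contributes $O((v/q)\log(2v/q))$. The total is $O(v^2)$, which proves \eqref{bv1}.

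For \eqref{bv2} we use Proposition \ref{exact}. Consider a cell of $p/q$, with $q\le v$ and index $k$. For $0\le t\le v$, the quantities $u_{k-1}(t)$ and $u_k(t)$ are affine in $x$ on this cell, and range over intervals of length at most $v/q$. Since $\alpha_k$ is monotonic, $E_k$ has variation $O(v/q)$ there. Summing over the fractions, we see that $\sum_{q_k\le Q}E_k$ has variation $O(Qv)$ in $x$, for $1\le Q\le v$. The other $E_k$ and $R$ have sum $O(1+\log(v/Q))$, by \eqref{cf}.

If $M\ge v$, take $Q=M/v$. If $M<v$, the bound $D(x,y,v)\ll1+\log v$ is enough. \fin

We can now prove \eqref{B}. By \eqref{A}, we have $D_h\ll v\|h\|_\infty$ for every admissible $h$. If $M\ge v^2$, apply Proposition \ref{split} with $L=M/v$. Then \eqref{bv1} gives
\[
\omega_{D_f(\cdot,v)}(M)\ll v^2\nu_f(L)/M+v\,\omega_f(L)\ll v\,\omega_f(L).
\]
This suffices, because $n+M/n\asymp L$ for $v/2<n\le v$.

If $M<v^2$, take $L=\sqrt M$. Then $\omega_h(n)\ll\omega_f(L)$ for $n\le L$, while $\nu_h(n)\le\nu_f(n)+V(g)\ll\nu_f(n)$ for $n>L$. Applying \eqref{bv2} to $g$ and \eqref{A} to $h$, we obtain
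\[
\omega_{D_f(\cdot,v)}(M)\ll\nu_f(L)\big(1+\log(v/L)\big)+\sum_{L<n\le v}\omega_f(n)\ll\sum_{L/2<n\le v}\omega_f(n).
\]
In the last sum $n+M/n\asymp n$. This completes the proof of Proposition \ref{core}.

\subsection{Proof of Theorem \ref{T1}, (i) and (iii)}\label{s46}

Partial summation gives
\begin{equation}\label{abel}
G_{f,s}(x,v)=v^{-s}D_f(x,v)+s\int_1^vD_f(x,t)\,t^{-s-1}\,dt.
\end{equation}
By \eqref{A} and \eqref{H}, the function $G_{f,s}(x)=s\int_1^\infty D_f(x,t)t^{-s-1}dt$ is well defined and bounded, and
\begin{equation}\label{rate}
\|G_{f,s}-G_{f,s}(\cdot,v)\|_\infty\ll\frac{|s|}\sigma\sum_{n\ge1}\frac{\omega_f(n)}{\max(n,v)^\sigma}\longrightarrow0.
\end{equation}
Integrating \eqref{B} gives \eqref{mod}.

For fixed $v$, the function $\W_{f,s}(\cdot,v)$ is a finite sum of terms
\[
\mathbf 1_{J(p/q)}(x)\int_q^vf_{p/q}\big((x-p/q)t\big)\,t^{-s}\,dt.
\]
Since $f$ has at most countably many discontinuities, dominated convergence shows that the integral is continuous for $x\ne p/q$, and has one-sided limits at $p/q$. Hence $\W_{f,s}(\cdot,v)$ is regulated, and continuous at the irrationals. Uniform convergence now gives the rest of (i). It also shows that the jump of $G_{f,s}$ at an irrational $x$ is
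\[
\sum_{n\ge1}\big(f(nx+0)-f(nx-0)\big)n^{-s}.
\]

If $V(f)<\infty$, then \eqref{mod} gives
\[
\nu_{G_{f,s}}(M)\ll_sV(f)\sum_{n\ge1}\frac{Mn^{1-\sigma}}{n^2+M}\ll_s V(f)\sum_{n\le\sqrt M}n^{1-\sigma}.
\]
Conversely, let $f=B_1(\cdot+y)$ with $y$ irrational. For each $n$ there are $n$ points $x\in(0,1)$ with $nx+y\in\Z$. They are irrational, and each determines $n$, so the jump there is $-n^{-s}$. The values $n\le\sqrt M$ give at most $M$ points, and the lower bound follows. This proves (iii).

\subsection{Proof of Theorem \ref{T1}, (ii)}

The numbers $h_n=\nu(n)-\nu(n-1)$ are nonnegative and nonincreasing. By partial summation, $\sum h_nn^{-\sigma}=\infty$.

Let $X$ be the space of continuous admissible $f$ for which $\W_{f,s}(x,v)$ converges as $v\to\infty$ and
\[
\|f\|_X=\sup_{n\ge1}\frac{\nu_f(n)}{\nu(n)}+\sup_{v\ge1}|\W_{f,s}(x,v)|<\infty.
\]
Since $\|f\|_\infty\le\nu_f(1)$, it is a Banach space. By the Banach--Steinhaus theorem, it suffices to show that the form $f\mapsto\sum_{n\le N}f(nx)n^{-s}$ has norm $\gg\sum_{n\le N}h_nn^{-\sigma}$.

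Fix $N$. Let $L=q_\ell$, where $\ell\to\infty$, and put
\[
\psi(t)=\Big(\frac{\sin\pi Lt}{L\sin\pi t}\Big)^2-\frac1L,\qquad f(t)=\sum_{n\le N}h_nn^{i\Im s}\psi(t-nx).
\]
The trigonometric polynomial $\psi$ has mean $0$ and degree less than $L$. It satisfies $\|\psi\|_1\le2/L$, so $V(\psi)\ll1$ by Bernstein's inequality. The points $nx$ are distinct modulo $1$. Hence $f(nx)n^{-s}\to h_nn^{-\sigma}$ for $n\le N$, and $\sum_{n\le N}|\psi(t-nx)|\le2$ for all $t$ once $\ell$ is large. Separating the terms $n\le m$ from the others, we get, with absolute constants,
\[
\nu_f(m)\ll h_1+\dots+h_m+mh_m\ll\nu(m).
\]

For $k\ge\ell$ we have $f_{p_k/q_k}=0$. For $k<\ell$, the function $t\mapsto f_{p_k/q_k}(\theta_kt)$ has period $1/\beta_k$ and mean zero. Its integral over any interval is therefore at most $\|f\|_1/\beta_k$ in modulus. It follows that $\W_{f,s}(x,v)$ converges, and that
\[
\sup_v|\W_{f,s}(x,v)|\ll_{s}\nu(N)\sum_{k<\ell}q_k^{-\sigma}\,\frac{q_{k+1}}{q_\ell}.
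\]
This tends to $0$ by dominated convergence. Thus $\|f\|_X\ll1$ for large $\ell$, as required. \fin

\section{Application to the series of Chowla and Wilton}\label{s5}

\subsection{The Wilton function}\label{s51}

Let $\lambda(z)=\int_z^\infty B_1(u)\,du/u$ and $c_0=\frac12\log2\pi$. We have $\lambda(z)\ll1/z$ for $z>0$. By Stirling's formula, $\lambda(z)=\frac12\log z+c_0-z$ for $0<z\le1$.

For $k$ below the depth of $x$, put $z_k=q_k\beta_k$ and $r_k=q_{k-1}/q_k$, and let $T_k$ be the $k$th term of $\W(x)$. The $k$th term of $\W_{B_1,1}(x,v)$ is
\begin{equation}\label{term}
\frac{(-1)^k}{q_k}\big(\lambda(z_k)-\lambda(v\beta_k)\big).
\end{equation}
The term whose index is the depth vanishes, as $B_1(0)=0$. By \eqref{cf}, we have $q_k\beta_{k-1}=1-r_kz_k\ge1/2$ and $\alpha_k=z_k/(1-r_kz_k)$. Therefore
\begin{multline}\label{Ck}
C_k:=\frac{(-1)^k}{q_k}\lambda(z_k)+\frac{T_k}2\\
=\frac{(-1)^k}{q_k}\Big(c_0-z_k+\frac{r_kz_k}2\log z_k+\frac{1-r_kz_k}2\log(1-r_kz_k)\Big).
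\end{multline}
On a cell of $p/q$ this is a continuous function, whose supremum and variation are $O(1/q)$. Let $C=\sum_kC_k$. The terms with $q_k>Q$ have sum $O(1/Q)$, and the sum of the others has variation $O(Q)$. So $C$ is bounded, regulated and continuous at the irrationals. Taking $Q=\sqrt M$, we also get
\begin{equation}\label{nuC}
\nu_C(M)\ll\sqrt M.
\end{equation}

\begin{prop}\label{dec}
The series $\varphi_1$ and $\W$ converge at the same points, and there $\varphi_1+\frac12\W=G_{B_1,1}+C$.
\end{prop}
\dem If $x$ is rational, \eqref{term} and \eqref{Ck} show that $\W_{B_1,1}(x,v)\to C(x)-\frac12\W(x)$.

Let $x$ be irrational. By dominated convergence,
\[
\sum_{k<K}\frac{|\lambda(v\beta_k)|}{q_k}\ll\sum_{k<K}\frac{q_{k+1}}{v\,q_k}\longrightarrow0 .
\]
By \eqref{last} and \eqref{Ck}, the term of index $K$ in \eqref{term} is $-\frac12\vartheta T_K+O(1/q_K)$, where $\vartheta=\log(v/q_K)/\log(1/z_K)\in[0,1]$. Thus
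\[
\W_{B_1,1}(x,v)=C(x)-\frac12\Big(\sum_{k<K}T_k+\vartheta T_K\Big)+o(1).
\]
As $\vartheta=0$ when $v=q_K$, this converges exactly when $\W(x)$ does. In both cases Theorem \ref{T1} gives the result. \fin

Thus $G=G_{B_1,1}+C$ is the bounded, regulated extension of \cite{BM}. We recall from \cite[\S5.2]{BM} that its jump at a reduced fraction $p/q$ is $(\log2\pi-\gamma)/q$, where $\gamma$ is Euler's constant.

\subsection{The function $G$: proof of Theorem \ref{T2}}

\emph{Variation.} Theorem \ref{T1}(iii) and \eqref{nuC} give $\nu_G(M)\ll\sqrt M$. The jumps at the fractions with $q\le\sqrt M$ give the reverse inequality. In any subdivision, the $m$th largest increment of $G$ is at most $\omega_G(m)\ll m^{-1/2}$, so the $p$-variation is finite for $p>2$. It is infinite for $p\le2$, since the sum of the squares of the jumps diverges.

\smallskip
\emph{Oscillation.} We may assume $q\ge3$. Put $v=q/3$. By \S\ref{cells}, all points of $I$ have the same convergents $p_k/q_k$, $k\le K$, of denominator at most $v$. By \eqref{last}, $|I|\ll1/(q_Kv)$. By \eqref{rate},
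\begin{equation}\label{trunc}
G(x)=\sum_{n\le v}\frac{B_1(nx)}n-\W_{B_1,1}(x,v)+\sum_{k<K}C_k+C_K+O\Big(\frac{\log2v}v\Big).
\end{equation}
On $I$, the first sum is affine with slope $\lfloor v\rfloor$. The derivative of \eqref{term} is, almost everywhere,
\[
\big(B_1(v\beta_k)-B_1(z_k)\big)/\beta_k.
\]
This equals $v-q_K$ for $k=K$, and is $O(q_{k+1})$ for $k<K$. For $k<K$ we also have $C_k'\ll q_k\log(2/z_k)\ll q_{k+1}$. So the first three terms of \eqref{trunc} together have Lipschitz constant $O(q_K)$, and oscillation $O(1/v)$, on $I$. Finally $z_K<q_K/v$, so that
\[
C_K=(-1)^Kc_0/q_K+O\big((\log2v)/v\big).
\]
This proves the upper bound.

To see that it is attained, take $I=[\frac12-2\eps,\frac12-\eps]$ with $\eps$ small. Then $q\asymp1/\eps$, $K=1$, $r_1=1/2$ and $z_1=2-4x$. The first inequality of \eqref{A} gives $D_{B_1}(x,t)\ll1+\log(t/v)$ for $x\in I$ and $t\ge v$. By \eqref{abel}, the error in \eqref{trunc} is then $O(\eps)$. But the oscillation of $C_1$ on $I$ is $\asymp\eps\log(1/\eps)$.

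\smallskip
\emph{H\"older exponent.} Let $\mu>\mu(x)$. Every rational between $x$ and $x'$ has denominator $\gg|x'-x|^{-1/\mu}$. By the oscillation bound, the exponent at $x$ is at least $1/\mu$. Conversely, suppose that $G$ is H\"older of order $h\in(0,1)$ at $x$. The jumps then give $1/q\ll|x-p/q|^h$ for all $p/q$, whence $h\le1/\mu(x)$. \fin

\section{Other applications}\label{s6}

\subsection{Polynomial sequences}

In this subsection and the next, implied constants may depend on $P$ and on an arbitrarily small $\eps>0$. Put $e(t)=e^{2\pi it}$ and
\[
D^P_f=G^P_{f,0},\qquad f_k=f^P_{p_k/q_k},\qquad I_k=\int_{q_k}^vf_k(\theta_kP(t))\,dt.
\]
The function $f_k$ has period $1$ and mean $0$. If $\theta_k\ne0$, we estimate $I_k$ trivially for $t$ up to a large multiple of $|\theta_k|^{-1/d}$. Beyond that point $P'$ is monotonic and $|P'(t)|\gg t^{d-1}$, and we integrate by parts. This gives
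\begin{equation}\label{Ik}
I_k\ll\|f_k\|_\infty|\theta_k|^{-1/d}\ll\|f_k\|_\infty(q_kq_{k+1})^{1/d}.
\end{equation}
Using \eqref{Ik} for $k<K$ and the trivial bound for $k=K$, we get $D^P_f(x,v)\ll v\|f\|_\infty$.

\begin{prop}\label{poly}
For $f=B_1(\cdot+y)$ with $y$ irrational, we have $D_f^P(x,v)\ll v^{1-\eta}$ uniformly in $x$ and $y$, where $\eta=2^{-d-2}$. If $P(t)=t^2$, then $D^P_f(x,v)\ll v^{1/2+\eps}$.
\end{prop}

This implies the convergence assertions of Theorem \ref{T3}. Indeed, the reduction to Lipschitz functions and \eqref{rep} apply unchanged. Proposition \ref{split} with $L=v^\eta$ then gives $D^P_f(x,v)\ll v\,\omega_f(v^\eta)$ for every admissible $f$, and we conclude as in \S\ref{s46}.

\medskip
\noindent{\bf Proof of the first bound.} We use Weyl's inequality in its averaged form (cf.\ \cite[Chapter 3]{Ba}): if $(p,q)=1$, $|x-p/q|\le q^{-2}$ and $1\le H\le N$, then
\[
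\sum_{m\le H}\Big|\sum_{n\le N}e(mP(n)x)\Big|\ll HN^{1+\eps}\Delta^{2^{1-d}},\qquad \Delta=\frac1q+\frac1N+\frac q{N^d}.
\]
With the inequalities of Erd\H os--Tur\'an and Koksma it gives, uniformly in the shift,
\begin{equation}\label{weyl}
\sum_{n\le N}f(P(n)x)\ll N^{1+\eps}\Delta^{2^{1-d}},\qquad \|f_k\|_\infty\ll q_k^{\eps-2^{1-d}}.
\end{equation}
The second estimate is the case $x=p_k/q_k$, $N=q_k$ of the first.

Let $\ell$ be the last index with $q_\ell\le v^{1/4}$. By \eqref{Ik} and \eqref{weyl}, $\sum_{k<\ell}I_k\ll v^{1/4}$ and $\sum_{\ell<k\le K}I_k\ll v^{1-\eta}$.

If $\beta_\ell>v^{1/2-d}$, then $v^{1/4}<q_{\ell+1}<v^{d-1/2}$. By \eqref{weyl} with $q=q_{\ell+1}$ and by \eqref{Ik}, both $\sum_{n\le v}f(P(n)x)$ and $I_\ell$ are $O(v^{1-\eta})$.

Suppose now that $\beta_\ell\le v^{1/2-d}$. Each function $t\mapsto f(P(j)p_\ell/q_\ell+\theta_\ell P(t))$ has variation $O(1+|\theta_\ell|v^d)$ on $[0,v]$. Comparing sum and integral in each class $j$ modulo $q_\ell$, we find
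\[
\sum_{n\le v}f(P(n)x)-I_\ell\ll q_\ell+\beta_\ell v^d\ll v^{1/2}.
\]
This proves the first bound. \fin

\subsection{The squares}

\noindent{\bf Proof of the second bound.} Let $P(t)=t^2$; we may assume $v\ge4$. By \eqref{Ik} and \eqref{weyl}, both $\sum_{k<K}I_k$ and $\int_0^{q_K}f_K(\theta_Kt^2)\,dt$ are $O(v^{1/2+\eps})$. So let $x=p/q+\theta$ be any real number with $(p,q)=1$, $q\le v$ and $|\delta|\le1/v$, where $\delta=q\theta$. Put
\[
\Lambda(g)=\sum_{n\le v}g(n^2x)-\int_0^vg^P_{p/q}(\theta t^2)\,dt.
\]
It suffices to prove that $F(y):=\Lambda(B_1(\cdot+y))\ll v^{1/2+\eps}$.

\smallskip
\emph{Exponentials.} With $e_m(t)=e(mt)$, we first show that
\begin{equation}\label{exp}
\sum_{M\le m<2M}|\Lambda(e_m)|\ll Mv^{1/2+\eps}\qquad(1\le M\le v^{10}).
\end{equation}
For real $\xi$ and a reduced fraction $a/b$, put $Z=b+v^2|b\xi-a|$ and
\[
S^*(\xi,a/b)=\frac1b\sum_{j=1}^be(j^2a/b)\int_0^ve\big((\xi-a/b)t^2\big)\,dt.
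\]
The bounds for Gauss sums and Fresnel integrals, and \cite[Theorem 4.1]{Va}, give
\[
S^*(\xi,a/b)\ll vZ^{-1/2},\qquad \sum_{n\le v}e(n^2\xi)=S^*(\xi,a/b)+O(Z^{1/2+\eps}).
\]
For $\xi=mx$, choose $a/b$ with $b\le4v$ and $|bmx-a|\le1/(4v)$. Then $Z=Z(m)\le5v$, and
\[
\Lambda(e_m)=S^*(mx,a/b)-S^*(mx,a'/b')+O(v^{1/2+\eps}),
\]
where $a'/b'$ is $mp/q$ in lowest terms. Only the $m$ with $a/b\ne a'/b'$ remain to be considered. For them,
\[
1\le|ab'-a'b|\le4v|b'mx-a'|+1/4,
\]
so that $S^*(mx,a'/b')\ll v^{1/2}$.

We count those of these $m\in[M,2M)$ for which $Z(m)\le Y$, where $Y\le5v$. Put $n=bm$. The integer
\[
h=qa-pn=n\delta-q(nx-a)
\]
satisfies $1\le|h|\le2MY|\delta|+1/4$. Hence $\delta\neq0$, and $h$ takes $O(MY|\delta|)$ values. Two pairs $(n,a)$ with the same $h$ differ by a multiple of $(q,p)$, which changes $nx-a$ by the same multiple of $\delta$. As $|nx-a|\le Y/v^2$, the number of pairs is
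\[
\ll MY|\delta|\Big(1+\frac Y{v^2|\delta|}\Big)\ll\frac{MY}v.
\]
Each pair comes from $O(v^\eps)$ values of $m$, because $m$ divides $n$. Summing $vZ(m)^{-1/2}$ over dyadic ranges of $Z(m)$ proves \eqref{exp}.

\smallskip
\emph{Passage to $F$.} The function $F$ has mean $0$ and Fourier coefficients $-\Lambda(e_m)/(2\pi im)$. Put $\rho=v^{-8}$. Averaging over intervals of length $\rho$ multiplies the $m$th coefficient by $O(\min(1,1/(|m|\rho)))$. By \eqref{exp} and $|\Lambda(e_m)|\le2v$, all such averages of $F$ are $O(v^{1/2+\eps})$.

Suppose that $|\theta|\ge v^{-4}$. The $t\in[0,v]$ for which $\theta t^2$ lies modulo $1$ in a given arc of length $\rho$ form a set of measure
\[
\ll(1+|\theta|v^2)(\rho/|\theta|)^{1/2}\ll1.
\]
So when $y$ increases by $u\in[0,\rho]$, the integral in $F$ changes by $O(1)$. The sum increases by at most $v\rho$. Thus $F(y+u)\le F(y)+O(1)$. Up to $O(1)$, the value $F(y)$ therefore lies between the averages of $F$ on $[y,y+\rho]$ and on $[y-\rho,y]$, and the bound follows.

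Suppose finally that $|\theta|<v^{-4}$. Write $y=j/q+y_0$ with $j\in\Z$ and $0<|y_0|\le1/(2q)$. For $r\in\Z$ and $|u|<1/q$,
\[
B_1(r/q+u)=B_1(r/q)+u-\tfrac12\operatorname{sgn}(u)\mathbf 1_{q\mid r}.
\]
Apply this with $u=y_0+\theta t^2$. The term $u$ contributes $O(1)$ to $F(y)$. The other terms depend on $(\theta,y_0)$ only through the signs of $y_0+\theta t^2$ on $[0,v]$. The same signs are produced by a pair $(\theta',y_0')$ with $|\theta'|=v^{-4}$ and $|y'_0|\le2v^{-2}$: rescale $(\theta,y_0)$ if $|y_0|\le|\theta|v^2$, and take $y_0'=2v^{-2}\operatorname{sgn}y_0$ otherwise. This reduces us to the previous case. \fin

To complete the proof of Theorem \ref{T3}, take $f=e_1$ and $0<\sigma\le1/2$. Uniform convergence of $G^P_{f,s}(\cdot,v)$ would give $\|D^P_f(\cdot,v)\|_\infty=o(v^{1/2})$, by partial summation. Let $q$ be large and odd, and $v=1.01q$. When $x$ increases through $1/(q+1)$, the only change among its convergents of denominator at most $v$ is that $1/q$ appears. So $D^P_f(\cdot,v)$ has there a jump of modulus
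\[
\Big|\frac1q\sum_{j=1}^qe(j^2/q)\int_q^ve\Big(\frac{-t^2}{q(q+1)}\Big)dt\Big|\asymp v^{1/2},
\]
a contradiction.

\subsection{The series $\sum B_1(nx+y)/n$}

For $y=0$, convergence is governed by the alternating series $\sum(-1)^k(\log q_{k+1})/q_k$. When $y$ varies, Brjuno's condition and a quadratic version of it take over.

\begin{prop}
Let $x$ be irrational. The series $\sum B_1(nx+y)/n$ converges for every $y$ if and only if $\sum(\log q_{k+1})/q_k<\infty$. It converges for almost every $y$ if $\sum\big((\log q_{k+1})/q_k\big)^2<\infty$, and diverges for almost every $y$ otherwise.
\end{prop}
\dem In both conditions we may replace $(\log q_{k+1})/q_k$ by $c_k=q_k^{-1}\log(q_{k+1}/q_k)$. Let $\|\cdot\|$ be the distance to $\Z$. For $v\ge q_k$, write
\[
\frac1{q_k}\int_{q_k}^vB_1(q_ky+\delta_kt)\frac{dt}t=\frac{B_1(q_ky)}{q_k}\log\frac{\min(v,q_{k+1})}{q_k}+R_k(v).
\]
The integral converges as $v\to\infty$, and its part beyond $q_{k+1}$ contributes $O(1/q_k)$. Moreover $B_1(q_ky+\delta_kt)=B_1(q_ky)+\delta_kt$ while $\beta_kt<\|q_ky\|$. Hence $R_k(v)$ has a limit, and
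\[
R_k(v)\ll R_k^*:=q_k^{-1}\log\min\big(1/\|q_ky\|,\,2q_{k+1}/q_k\big).
\]
Whenever $\sum R_k^*<\infty$, Theorem \ref{T1} thus shows that our series converges if and only if
\begin{equation}\label{lac}
\sum_kc_kB_1(q_ky)
\end{equation}
does.

If $\sum c_k<\infty$, this gives convergence for all $y$. If $\sum c_k=\infty$, nested intervals provide $y$ with $\{q_ky\}\in[0.6,0.9]$ whenever $q_{k+1}\ge10q_k$. Then $\sum R^*_k<\infty$, and \eqref{lac} diverges to $+\infty$.

Since $\int_0^1R_k^*\,dy\ll1/q_k$, it remains to study \eqref{lac} for almost all $y$. Suppose first that $(c_k)$ is unbounded. Convergence on a set $E\subset[0,1]$ forces $B_1(q_ky)\to0$ on $E$ along a subsequence. But $\int_EB_1(q_ky)^2dy\to|E|/12$, so $|E|=0$.

Let now $(c_k)$ be bounded. The indices with $q_{k+1}<2^kq_k$ contribute a finite amount to $\sum c_k$, and we discard them. We may assume that infinitely many indices $1\le k_1<k_2<\cdots$ remain. With $n_i=q_{k_i}$, we have $n_{i+1}\ge2^in_i$.

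We use the classical martingale approximation of lacunary series. Let $\mathcal F_i$ be the coarsest dyadic partition of $[0,1)$ with mesh $\eps_i\le(n_in_{i+1})^{-1/2}$. Put $X_i=B_1(n_iy)$ and $Y_i=\mathbb E(X_i\mid\mathcal F_i)-\mathbb E(X_i\mid\mathcal F_{i-1})$ for $i\ge2$. Then
\[
\mathbb E\big(|X_i-Y_i|\bigm|\mathcal F_{i-1}\big)\ll n_i\eps_i+\frac1{n_i\eps_{i-1}}\ll2^{-i/2}.
\]
So $\sum|X_i-Y_i|<\infty$ almost everywhere, and $\mathbb E(Y_i^2\mid\mathcal F_{i-1})\to1/12$ uniformly. Up to a null set, a martingale with bounded increments converges exactly where the sum of its conditional variances is finite \cite[\S12.13]{Wl}. Applying this to $\sum c_{k_i}Y_i$ completes the proof. \fin

\end{document}
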